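\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\Res}{\mathrm{Res}}

\title{A direct approach to the dynamic Turing instability\\ in the Swift-Hohenberg equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hummel, Jelbart and Kuehn used geometric blow-up to describe the slow passage through the Turing instability of the Swift-Hohenberg equation on the real line, and to estimate the error of a modulation approximation of arbitrary order. We give a short proof of both results in the original variables. It rests on the boundedness of the Swift-Hohenberg semigroup, two scalar integrals and a contraction argument. The conclusions are sharper than before in both cases of interest: (i) With a periodic source term, solutions are rolls of explicit amplitude up to an error $O(\eps)$, and (ii) Without a source term, we obtain the optimal exponential rate for the delayed loss of stability, all the way to the symmetric exit value.
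\end{abstract}


\section{Introduction}
\label{sec:intro}

At a \textit{Turing instability} \cite{Turing}, a homogeneous state loses stability to spatially periodic perturbations. On an unbounded domain a whole band of wavenumbers becomes unstable, so that center manifold reduction is unavailable. Its role is taken by \textit{modulation theory}, in which solutions are approximated by slowly modulated waves with amplitudes governed by a Ginzburg-Landau (GL) equation. For the Swift-Hohenberg (SH) equation this approximation was justified in \cite{CE,KSM}; see \cite[Ch.~10]{SU} for a textbook account.

\medskip

This article concerns the \textit{dynamic} SH equation
\begin{equation}
\label{eq:sh}
\partial_t u = -(1+\partial_x^2)^2 u + vu - u^3 + \eps\mu(x), \qquad \partial_t v = \eps ,
\end{equation}
where $x\in\R$, $0<\eps\ll1$, and $\mu(x)=\sum_m \nu_m\me^{imx}$ is a real trigonometric polynomial. Solutions start at $v(0)=-\rho_{in}<0$ and are carried slowly through the instability at $v=0$.

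In finite dimensions, such a passage often leads to a \textit{delayed loss of stability} \cite{Kuehn}. Delay in PDEs has been proved by comparison principles for scalar second order equations \cite{NS}, and by center manifold reduction when there is a spectral gap \cite{ADVW}. Neither method applies to \eqref{eq:sh}. The closest earlier work is that of Hummel, Jelbart and Kuehn \cite{HJK}, who treated \eqref{eq:sh} by recasting the modulation ansatz as a geometric blow-up, a method developed further in \cite{JK,JKM}. They construct an approximation $\Psi$ of any order $n$, estimate it in three coordinate charts, and then estimate $u-\Psi$ in the same charts. Their main results are the error estimate \cite[Thm.~3.20]{HJK} and the resulting description of $u$ \cite[Thm.~3.22]{HJK}. We know of no other proof of either.

\medskip

Our aim is to prove both theorems directly, using three observations.
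\begin{itemize}
\item The linear propagator is the scalar $\exp\int_s^t v$ times a semigroup which is bounded for all time. One estimate therefore covers the entire passage.
\item The quantity $\int\|u\|^2\,dt$ stays bounded as $\eps\to0$, so the cubic term is a perturbation throughout. This describes $u$ without any reference to $\Psi$.
\item In the original variables, the modulation equations do not contain the blow-up radius, and they forget their initial data exponentially fast. It is enough to compare $u$ with the approximation that has zero data, whose amplitudes solve scalar linear ODEs.
\end{itemize}
We use no estimate from \cite{HJK}. The argument also confirms two expectations stated there: the emergence of rolls \cite[Rem.~3.15]{HJK}, and the improvement of the lower bound for the delay \cite[Rem.~3.21]{HJK}, which we raise from about $\rho_{in}/\sqrt2$ to $\rho_{in}$. A coefficient, an index range and an exponent printed in \cite{HJK} must be corrected for the theorems to hold with a source term. We prove the corrected statements and explain the corrections in Appendix \ref{app}.

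The individual tools are not new. The combination of a bounded semigroup, a small residual and Gr\"onwall's inequality is due to Kirrmann, Schneider and Mielke \cite{KSM}, and bounds for the SH kernel go back to Collet and Eckmann \cite{CE}. We derive the kernel bound from the inequality of Carlson and Beurling \cite{Carlson,Beurling}. Factoring out $\exp\int v$ is the classical treatment of the delayed pitchfork bifurcation, and it underlies the linear predictions for PDEs in \cite{GKV,AGGHS}.

\medskip

Section \ref{sec:setting} fixes notation, and Section \ref{sec:results} contains the results. The linear estimates are derived in Section \ref{sec:linear}. We describe the SH dynamics in Section \ref{sec:dynamics}, justify the approximation in Section \ref{sec:error}, and conclude in Section \ref{sec:summary}.


\section{Function spaces and notation}
\label{sec:setting}

Fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$. The uniformly local Sobolev space $H_{ul}^\theta$ is defined by the norm
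\[
\|f\|_\theta := \sup_{y\in\R}\|\chi(\cdot-y)f\|_{H^\theta(\R)} .
\]
Other cut-offs give equivalent norms. For every real $\theta>1/2$ we have $\|f\|_{L^\infty}\le C\|f\|_\theta$, $\|\partial_xf\|_\theta\le C\|f\|_{\theta+1}$, and
\begin{equation}
\label{eq:product}
\|fg\|_\theta\le C\big(\|f\|_{L^\infty}\|g\|_\theta+\|f\|_\theta\|g\|_{L^\infty}\big), \qquad \|G*f\|_\theta\le\|G\|_{L^1}\|f\|_\theta .
\end{equation}
In particular, $H_{ul}^\theta$ is an algebra. The product estimate is the standard one in $H^\theta(\R)$ \cite[Cor.~2.86]{BCD}, applied to $\chi fg=(\chi f)(\tilde\chi g)$ with a wider cut-off $\tilde\chi$. The convolution estimate is Minkowski's inequality, since the norm is translation invariant. By a solution of a parabolic equation we mean a bounded continuous solution of its variation of constants formula. For the equations below, these are unique by Gr\"onwall's inequality in $L^\infty$.

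From now on we fix $\theta>1/2$, $\rho_{mid}>0$ and $0<\rho_{out}\le\rho_{in}$. The parameter $v(t)=-\rho_{in}+\eps t$ reaches $\eps^{1/2}\rho_{mid}$ and $\rho_{out}$ at the times
\[
T_{mid}:=\eps^{-1}(\rho_{in}+\eps^{1/2}\rho_{mid}), \qquad T:=\eps^{-1}(\rho_{in}+\rho_{out}) .
\]
We assume that $\eps^{1/2}\rho_{mid}\le\min\{1/2,\rho_{out}\}$, and set $\widehat T:=T$ if $\mu\equiv0$ and $\widehat T:=T_{mid}$ otherwise. We write $L:=-(1+\partial_x^2)^2$ and
\[
E(t):=\exp\int_0^t v=\exp\Big(-\frac{\rho_{in}^2-v(t)^2}{2\eps}\Big), \qquad U(t,s):=\frac{E(t)}{E(s)}, \qquad \delta(t):=(v(t)^2+\eps)^{1/4} .
\]
Note that $|v|\le\delta^2$ and $\eps\le\delta^4\le C$. Finally, let
\[
\gamma:=\me^{\rho_{mid}^2/2}\int_{-\infty}^{\rho_{mid}}\me^{-\sigma^2/2}\,d\sigma .
\]
Constants $C$ and $k$ may change from line to line, but never depend on $\eps$ or $t$.


\section{Main results}
\label{sec:results}

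\subsection{The ansatz and the modulation equations}

Fix an order $n\ge4$ and consider a finite sum
\begin{equation}
\label{eq:ansatz}
\Psi(x,t)=\sum_{m\in\mathbb Z}\sum_{p} B_{m,p}(x,t)\me^{imx}, \qquad B_{-m,p}=\overline{B_{m,p}} .
\end{equation}
Here $1\le p\le n-3$ for the critical modes $|m|=1$, and $1\le p\le n-1$ for all other modes. We set $B_{m,p}:=0$ outside these ranges. Expanding $L(B\me^{imx})$ shows that the residual is
\[
\Res(\Psi):=-\partial_t\Psi+(L+v)\Psi-\Psi^3+\eps\mu=\sum_{m,p}\mathcal E_{m,p}\me^{imx},
\]
where
\begin{equation}
\label{eq:Emp}
\begin{split}
\mathcal E_{m,p}:={}&-(1-m^2)^2B_{m,p}-4im(1-m^2)\partial_xB_{m,p-1}+\big(v-\partial_t-2(1-3m^2)\partial_x^2\big)B_{m,p-2}\\
&-4im\,\partial_x^3B_{m,p-3}-\partial_x^4B_{m,p-4}-\sum_{\substack{m_1+m_2+m_3=m\\ p_1+p_2+p_3=p}}B_{m_1,p_1}B_{m_2,p_2}B_{m_3,p_3}+\mathbf 1_{\{p=4\}}\,\eps\nu_m .
\end{split}
\end{equation}
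The \textit{modulation equations} are
\begin{equation}
\label{eq:mod}
\mathcal E_{m,p}=0 \qquad\text{for all } m\in\mathbb Z \text{ and } p\le n-1 .
\end{equation}

This is the approximation of \cite{HJK} after blowing down. There one writes $v=r^2\bar v$, $\eps=r^4\bar\eps$, $\partial_t=r^2\partial_{\bar t}$, $\partial_x=r\partial_{\bar x}$ and
\[
B_{m,p}=r^pA_{mj}, \qquad p=\big||m|-1\big|+j .
\]
Then $\mathcal E_{m,p}$ is the term of order $r^p$ in the $m$-th mode of the residual, and \eqref{eq:mod} is the defining requirement $\Res(\Psi)=O(r^n)$. The changes of chart leave each $B_{m,p}$ unchanged. In the rescaling chart $r=\eps^{1/4}$, so the amplitude called $A_{12,2}$ in \cite{HJK} is $\eps^{-1/2}B_{1,2}$.

We abbreviate $B_q:=B_{1,q}$. Assign weight $2$ to $v$, weight $4$ to $\eps$, and weight $q+a$ to $\partial_x^aB_q$ and $\partial_x^a\overline{B_q}$. Let $\mathcal P_p$ be the complex span of the monomials of weight $p$ in these variables, \emph{excluding pure powers of $v$}.

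\begin{lemma}
\label{lem:structure}
\textup{(Recursive structure).} The equations \eqref{eq:mod} are equivalent to
\begin{align}
\partial_tB_1&=(4\partial_x^2+v)B_1-3|B_1|^2B_1, \label{eq:B1}\\
\partial_tB_q&=(4\partial_x^2+v)B_q-6|B_1|^2B_q-3B_1^2\overline{B_q}+P_q, && 2\le q\le n-3, \label{eq:Bq}\\
B_{m,p}&=Q_{m,p}, && |m|\ne1,\ p\le n-1 . \label{eq:Q}
\end{align}
Here $P_q\in\mathcal P_{q+2}$ involves only $B_1,\dots,B_{q-1}$, and $P_2=-4i\partial_x^3B_1+\eps\nu_1$. Only finitely many of the $Q_{m,p}\in\mathcal P_p$ are non-zero, and $Q_{m,1}=Q_{m,2}=0$. Along solutions, each remaining term $\mathcal E_{m,p}$, $p\ge n$, is given by an element of $\mathcal P_p$.
\end{lemma}

Thus $\Psi$ is determined by the initial values of $B_1,\dots,B_{n-3}$. We assume that
\begin{equation}
\label{eq:data}
\|B_q(0)\|_{\theta_q}\le K', \qquad \theta_q:=\theta+3(n-2-q), \qquad 1\le q\le n-3,
\end{equation}
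for some fixed $K'$, on which the constants may depend. This is no more regularity than is used in \cite{HJK}, and $K'$ need not be small. Let $b_q$ and $\Psi^0$ denote the amplitudes and the approximation obtained from zero initial values. The $b_q$ do not depend on $x$.

\subsection{Error estimates and dynamics}

We first describe the approximation.

\begin{lemma}
\label{lem:approx}
\textup{(Approximation dynamics).} Assume \eqref{eq:data}.
\begin{enumerate}
\item[(i)] If $\mu\equiv0$, then $b_q\equiv0$ and $\Psi^0\equiv0$. For general $\mu$ and $t\in[0,T_{mid}]$,
\[
\|\Psi^0(t)\|_\theta\le C\eps^{1/2}, \qquad \|\Res(\Psi^0)(t)\|_\theta\le C\eps\,\delta(t)^{n-4} .
\]
If $n\ge5$, then $b_2(T_{mid})=\eps^{1/2}\gamma\nu_1+O(\me^{-\rho_{in}^2/2\eps})$.
\item[(ii)] The approximation $\Psi$ exists on $[0,\widehat T]$, and on this interval
\[
\|\Psi(t)-\Psi^0(t)\|_\theta+\sum_{q=1}^{n-3}\|B_q(t)-b_q(t)\|_{\theta_q}\le C(1+t)^kE(t) .
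\]
\end{enumerate}
\end{lemma}

The next two theorems are the main results.

\begin{thm}
\label{thm:dynamics}
\textup{(Swift-Hohenberg dynamics).} There exist $K>0$, depending only on $\theta$ and $\rho_{in}$, and $\eps_0,C>0$ with the following property. If $\eps\in(0,\eps_0)$ and $\|u^*\|_\theta\le K$, then the solution of \eqref{eq:sh} with $u(0)=u^*$ exists in $H_{ul}^\theta$ for all $t\in[0,\widehat T]$, and:
\begin{enumerate}
\item[(i)] We have
\[
\big\|u(T_{mid})-\eps^{1/2}\gamma\,(\nu_1\me^{ix}+c.c.)\big\|_\theta\le C\eps .
\]
For $n\ge5$, the same holds with $\gamma\nu_1$ replaced by $A_{12,2}=\eps^{-1/2}B_2(\cdot,T_{mid})$.
\item[(ii)] If $\mu\equiv0$, then $\|u(t)-E(t)\me^{tL}u^*\|_\theta\le C\|u^*\|_\theta^3E(t)$ on $[0,T]$, and
\[
\|u(T)\|_\theta\le C\|u^*\|_\theta\exp\Big(-\frac{\rho_{in}^2-\rho_{out}^2}{2\eps}\Big) .
\]
\end{enumerate}
\end{thm}

\begin{thm}
\label{thm:error}
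\textup{(Validity of the approximation).} Let $n\ge4$, let $u$ be as in Theorem \ref{thm:dynamics}, and assume \eqref{eq:data}. Then $u(t)-\Psi(t)\in H_{ul}^\theta$ for all $t\in[0,\widehat T]$, and:
\begin{enumerate}
\item[(i)] $\|u(T_{mid})-\Psi(T_{mid})\|_\theta\le C\eps^{(n-2)/4}$.
\item[(ii)] If $\mu\equiv0$, then
\[
\|u(T)-\Psi(T)\|_\theta\le C\eps^{-k}\exp\Big(-\frac{\rho_{in}^2-\rho_{out}^2}{2\eps}\Big) .
\]
\end{enumerate}
\end{thm}

\begin{remark}
In \cite{HJK}, both Assertions (ii) require $\rho_{in}^2\ge2\kappa_+\rho_{out}^2$ and give the bound
\[
C\exp\Big(-\frac{\kappa_-}{2\eps}\big(\rho_{in}^2-2\kappa_+\rho_{out}^2\big)\Big), \qquad 0<\kappa_-<1<\kappa_+ .
\]
This follows from our bounds. Indeed, $\rho_{in}^2-\rho_{out}^2$ exceeds $\kappa_-(\rho_{in}^2-2\kappa_+\rho_{out}^2)$ by at least $\rho_{out}^2$, which absorbs the factor $\eps^{-k}$.
\end{remark}

\begin{remark}
The rate in Theorem \ref{thm:dynamics} (ii) is optimal. If $u^*$ is a small multiple of $\cos x$, then $\me^{tL}u^*=u^*$, so $u(t)=E(t)\big(u^*+O(\|u^*\|_\theta^3)\big)$. This solution regains its initial size at $v=\rho_{in}$.
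\end{remark}


\section{Linear estimates}
\label{sec:linear}

\begin{lemma}
\label{lem:semigroup}
There is an $M\ge1$ such that $\|\me^{tL}f\|_\theta\le M\|f\|_\theta$ for all $t\ge0$.
\end{lemma}

\begin{proof}
For $t>0$, $\me^{tL}$ is convolution with the function $G$ whose Fourier transform is $g=\me^{-t\lambda}$, where $\lambda(\xi)=(1-\xi^2)^2$. By \eqref{eq:product} it suffices to bound $\|G\|_{L^1}$. Let $\ell:=\max\{t^{1/2},t^{1/4}\}$. The Cauchy-Schwarz inequality and Plancherel's theorem give
\[
\|G\|_{L^1}^2\le\int\frac{dx}{1+x^2/\ell^2}\int\big(1+x^2/\ell^2\big)|G|^2\,dx=\frac12\Big(\ell\|g\|_{L^2}^2+\ell^{-1}\|g'\|_{L^2}^2\Big) .
\]
With $d:=||\xi|-1|$ we have $\lambda\ge\max\{d^2,d^4\}$, so $\|g\|_{L^2}^2\le C/\ell$. Moreover $|\xi|\le1+\lambda^{1/4}$, so
\[
|g'|=4t|\xi|\lambda^{1/2}\me^{-t\lambda}\le4\big(t^{1/2}(t\lambda)^{1/2}+t^{1/4}(t\lambda)^{3/4}\big)\me^{-t\lambda}\le8\ell .
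\]
The function $g$ takes values in $[0,1]$ and has four intervals of monotonicity, so $\|g'\|_{L^1}\le4$. Hence $\|g'\|_{L^2}^2\le32\ell$, and $\|G\|_{L^1}$ is bounded independently of $t$.
\end{proof}

\begin{lemma}
\label{lem:integrals}
We have $E\le1$ on $[0,T]$, and for each $p\in\R$,
\begin{equation}
\label{eq:integrals}
\int_0^TE(s)^2\,ds\le\frac2{\rho_{in}}, \qquad\quad \int_0^tU(t,s)\delta(s)^p\,ds\le C\delta(t)^{p-2} \quad (0\le t\le T_{mid}) .
\end{equation}
\end{lemma}

\begin{proof}
Let $T_*:=2\rho_{in}/\eps\ge T$. On $[0,T_*]$ we have
\[
\log E(t)=-\frac\eps2\,t(T_*-t)\le-\frac{\rho_{in}}2\min\{t,T_*-t\},
\]
which gives the first two claims. For the last one, substitute $\sigma=\eps^{-1/2}v(s)$ and $\tau=\eps^{-1/2}v(t)$, so that $U(t,s)=\me^{(\tau^2-\sigma^2)/2}$. The integral divided by $\delta(t)^{p-2}$ is at most
\[
\frac{\int_{-\infty}^\tau\me^{-\sigma^2/2}(1+\sigma^2)^{p/4}\,d\sigma}{\me^{-\tau^2/2}(1+\tau^2)^{(p-2)/4}} .
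\]
This is continuous in $\tau$ and tends to $1$ as $\tau\to-\infty$ by l'H\^opital's rule. It is therefore bounded for $\tau\le\rho_{mid}$.
\end{proof}

\begin{lemma}
\label{lem:gronwall}
Let $\Lambda=L$ or $\Lambda=4\partial_x^2$. Suppose that $f$ is bounded in $H_{ul}^\theta$ on an interval $[0,t_0]$ and solves $\partial_tf=(\Lambda+v)f+F$ there, with $\|F(t)\|_\theta\le\beta(t)\|f(t)\|_\theta+h(t)$ for some $\beta,h\ge0$. Then
\[
\|f(t)\|_\theta\le M\exp\Big(M\int_0^t\beta\Big)\Big(E(t)\|f(0)\|_\theta+\int_0^tU(t,s)h(s)\,ds\Big) .
\]
The same holds with any other exponent greater than $1/2$ in place of $\theta$.
\end{lemma}

\begin{proof}
The propagator of $\Lambda+v$ is $U(t,s)\me^{(t-s)\Lambda}$. The norm of $\me^{t\Lambda}$ is at most $M$, by Lemma \ref{lem:semigroup} or because the heat kernel has $L^1$ norm one. Hence $y:=\|f\|_\theta/E$ satisfies $y(t)\le My(0)+M\int_0^t(\beta y+h/E)$, and Gr\"onwall's inequality applies.
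\end{proof}


\section{Proof of Theorem \ref{thm:dynamics}}
\label{sec:dynamics}

\subsubsection*{Step I: Solve the linear problem}

Without the cubic term, the solution of \eqref{eq:sh} is
\[
u_{lin}(t)=E(t)\me^{tL}u^*+\sum_mw_m(t)\me^{imx}, \qquad w_m(t)=\eps\nu_m\int_0^t\me^{-(1-m^2)^2(t-s)}U(t,s)\,ds .
\]
Let $t\le T_{mid}$. If $|m|\ne1$, then $(1-m^2)^2\ge1$ and $v\le1/2$, so $|w_m|\le2\eps|\nu_m|$. If $|m|=1$, then \eqref{eq:integrals} with $p=0$ gives $|w_m|\le C\eps\delta^{-2}\le C\eps^{1/2}$. The substitution $\sigma=\eps^{-1/2}v(s)$ also gives
\begin{equation}
\label{eq:w1}
w_1(T_{mid})=\eps^{1/2}\nu_1\me^{\rho_{mid}^2/2}\int_{-\rho_{in}\eps^{-1/2}}^{\rho_{mid}}\me^{-\sigma^2/2}\,d\sigma=\eps^{1/2}\gamma\nu_1+O(\me^{-\rho_{in}^2/2\eps}) .
\end{equation}
With $\eta:=\|u^*\|_\theta\le K$ we conclude that
\[
\|u_{lin}(t)\|_\theta\le\omega(t):=M\eta E(t)+C_1\eps^{1/2}, \qquad t\in[0,\widehat T],
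\]
where we take $C_1=0$ if $\mu\equiv0$. If $\omega\equiv0$ then $u\equiv0$, so we may assume $\omega>0$.

\subsubsection*{Step II: Add the cubic term}

We must solve $u=u_{lin}-\mathcal N(u)$, where
\[
\mathcal N(u)(t):=\int_0^tU(t,s)\me^{(t-s)L}u(s)^3\,ds .
\]
Using $(y+z)^3\le4y^3+4z^3$ for $y,z\ge0$, and both parts of \eqref{eq:integrals}, we find for $t\in[0,\widehat T]$ that
\begin{equation}
\label{eq:cubic}
\int_0^tU(t,s)\omega(s)^3\,ds\le\frac{8M^3\eta^3}{\rho_{in}}E(t)+CC_1^3\eps\le\Big(\frac{8M^2K^2}{\rho_{in}}+C\eps^{1/2}\Big)\omega(t) .
\end{equation}
Let $\mathcal X$ be the set of continuous functions $u$ on $\R\times[0,\widehat T]$ with $\|u(t)\|_\theta\le2\omega(t)$. It is complete in the metric $\sup_t\|u(t)-\tilde u(t)\|_\theta/\omega(t)$. On $\mathcal X$ we have $\|u^3-\tilde u^3\|_\theta\le C_\theta\,\omega^2\|u-\tilde u\|_\theta$, with $C_\theta$ depending only on $\theta$. By Lemma \ref{lem:semigroup} and \eqref{eq:cubic}, the Lipschitz constant of $\mathcal N$ is at most
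\[
MC_\theta\big(8M^2K^2/\rho_{in}+C\eps^{1/2}\big),
\]
which is below $1/2$ if $K$ and $\eps_0$ are small. Since $\mathcal N(0)=0$, the map $u\mapsto u_{lin}-\mathcal N(u)$ is a contraction of $\mathcal X$ into itself. Its fixed point is the solution $u$, and the first inequality in \eqref{eq:cubic} yields
\begin{equation}
\label{eq:u}
\|u(t)\|_\theta\le2\omega(t), \qquad \|u(t)-u_{lin}(t)\|_\theta\le C\big(\eta^3E(t)+C_1^3\eps\big) .
\end{equation}

For $\mu\equiv0$ this is Assertion (ii). The estimate in Assertion (i) follows from \eqref{eq:u}, Step I and $E(T_{mid})\le C\me^{-\rho_{in}^2/2\eps}$. Its reformulation in terms of $A_{12,2}$ follows from Lemma \ref{lem:approx}, proved below, which shows that $B_2(T_{mid})-\eps^{1/2}\gamma\nu_1$ is exponentially small in $H_{ul}^\theta$. \qed


\section{Proofs of Lemmas \ref{lem:structure}-\ref{lem:approx} and Theorem \ref{thm:error}}
\label{sec:error}

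\subsection{Proof of Lemma \ref{lem:structure}}

We have $\mathcal P_p\mathcal P_{p'}\subset\mathcal P_{p+p'}$, $\partial_x\mathcal P_p\subset\mathcal P_{p+1}$ and $v\mathcal P_p\subset\mathcal P_{p+2}$. Once \eqref{eq:B1}-\eqref{eq:Bq} are known for the $B_q$ occurring in an element of $\mathcal P_p$, the chain rule and $\partial_tv=\eps$ express its time derivative as an element of $\mathcal P_{p+2}$. None of these operations introduces a $B_q$ of higher index.

We solve \eqref{eq:mod} by induction on $p$, and show along the way that $Q_{m,p}$ involves only $B_q$ with $q\le p-2$. For $p=1,2$ the equations are void if $|m|=1$, and say that $B_{m,p}=0$ otherwise. Let $3\le p\le n-1$. Every factor in the cubic sum in \eqref{eq:Emp} has $p_i\le p-2$.

If $|m|\ne1$, we divide by $(1-m^2)^2$ and obtain $B_{m,p}$ in terms of lower orders. This gives \eqref{eq:Q}, with finitely many non-zero terms at each step.

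If $m=1$, the first two terms of \eqref{eq:Emp} vanish and the third is $(v-\partial_t+4\partial_x^2)B_q$, where $q=p-2$. The amplitude $B_q$ or its conjugate can enter the cubic sum only together with two factors of weight one, and these are $B_1$ or $\overline{B_1}$. Collecting such terms gives \eqref{eq:B1} for $q=1$ and \eqref{eq:Bq} for $q\ge2$. The remaining terms form $P_q$, and for $q=2$ they are $-4i\partial_x^3B_1+\eps\nu_1$. The equation for $m=-1$ is the complex conjugate.

Finally, the rules above applied to \eqref{eq:Emp} give $\mathcal E_{m,p}\in\mathcal P_p$ for $p\ge n$. \qed

\subsection{Proof of Lemma \ref{lem:approx}}

\subsubsection*{Step I: Estimate $\Psi^0$ and its residual}

If $\mu\equiv0$, the zero solution of \eqref{eq:mod} is the one with zero data. For general $\mu$ we have $b_1=0$, so \eqref{eq:Bq} becomes
\[
\partial_tb_q=vb_q+P_q(b), \qquad b_q(0)=0 .
\]
In particular $b_2=w_1$, whose value at $T_{mid}$ is given by \eqref{eq:w1}. We claim that on $[0,T_{mid}]$,
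\begin{equation}
\label{eq:b}
|b_q|\le C\eps\delta^{q-4}, \qquad |P(b)|\le C\eps\delta^{p-4} \quad\text{for each } P\in\mathcal P_p .
\end{equation}
Suppose the first bound holds for the $b_q$ occurring in $P$. Then every variable of weight $j$ is $O(\delta^j)$, and every such variable other than $v$ is even $O(\eps\delta^{j-4})$. Each monomial of $P$ contains a variable other than $v$, so the second bound follows. In turn, $|P_q(b)|\le C\eps\delta^{q-2}$ and \eqref{eq:integrals} give $|b_q|\le C\eps\delta^{q-4}$. Hence \eqref{eq:b} holds by induction on $q$.

All non-zero terms of $\Psi^0$ have weight $p\ge2$, and all non-zero terms of $\Res(\Psi^0)$ have weight $p\ge n$. Since $\eps^{1/4}\le\delta\le C$, Assertion (i) follows from \eqref{eq:b}.

\subsubsection*{Step II: Estimate $B_1$}

Equation \eqref{eq:B1} is locally solvable in $H_{ul}^{\theta_1}$ by the usual contraction argument, so an a priori bound suffices. The bounded function $\phi:=|B_1|^2/E^2$ satisfies
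\[
(\partial_t-4\partial_x^2)\phi=-E^{-2}\big(8|\partial_xB_1|^2+6|B_1|^4\big)\le0 .
\]
The maximum principle gives $\|B_1\|_{L^\infty}\le CE$, and then \eqref{eq:product} gives $\||B_1|^2B_1\|_{\theta_1}\le CE^2\|B_1\|_{\theta_1}$. By Lemma \ref{lem:gronwall} with $\beta=CE^2$ and $h=0$, together with \eqref{eq:integrals}, we obtain $\|B_1\|_{\theta_1}\le CE$ on $[0,\widehat T]$.

\subsubsection*{Step III: Estimate $B_q-b_q$ and $\Psi-\Psi^0$}

Call a function \textit{negligible} in $H_{ul}^{\theta'}$ if its norm is at most $C(1+t)^kE(t)$ on $[0,\widehat T]$. Since $E\le1$, products of negligible functions are negligible. Put $D_q:=B_q-b_q$. For a polynomial $P$, the difference $P(B)-P(b)$ is a polynomial in the $\partial_x^aD_q$ and their conjugates, without constant term. Its coefficients depend only on $t$, and are bounded by Step I. It is therefore negligible whenever all the $\partial_x^aD_q$ that occur are negligible.

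We show by induction that $D_q$ is negligible in $H_{ul}^{\theta_q}$. The case $q=1$ is Step II. For $q\ge2$, $D_q$ solves the linear equation
\[
\partial_tD_q=(4\partial_x^2+v)D_q-6|B_1|^2D_q-3B_1^2\overline{D_q}+H, \qquad H:=P_q(B)-P_q(b)-6|B_1|^2b_q-3B_1^2\overline{b_q} .
\]
As $P_q$ has weight $q+2$, it contains $\partial_x^aB_j$ only for $j<q$ and $a\le q+2-j\le3(q-j)=\theta_j-\theta_q$. So $H$ is negligible in $H_{ul}^{\theta_q}$. Lemma \ref{lem:gronwall} with $\beta=CE^2$ gives
\[
\|D_q(t)\|_{\theta_q}\le CE(t)\Big(1+\int_0^t(1+s)^k\,ds\Big),
\]
which completes the induction.

Finally, $Q_{m,p}$ has weight at most $n-1$, so it contains $\partial_x^aB_q$ only for
\begin{equation}
\label{eq:count}
a\le n-1-q\le\theta_q-\theta-1 ,
\end{equation}
where we used $q\le n-3$. Hence every $Q_{m,p}(B)-Q_{m,p}(b)$ is negligible in $H_{ul}^\theta$, and so is $\Psi-\Psi^0$. This proves Assertion (ii). \qed

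\subsection{Proof of Theorem \ref{thm:error}}

Both $u$ and $\Psi$ lie in $H_{ul}^\theta$ on $[0,\widehat T]$, by \eqref{eq:u} and Lemma \ref{lem:approx}. If $\mu\equiv0$, the same results give
\[
\|u(T)-\Psi(T)\|_\theta\le\|u(T)\|_\theta+\|\Psi(T)\|_\theta\le C(1+T)^kE(T),
\]
which is Assertion (ii).

For Assertion (i), the difference $R:=u-\Psi^0$ solves
\[
\partial_tR=(L+v)R-\big(u^2+u\Psi^0+(\Psi^0)^2\big)R+\Res(\Psi^0), \qquad \|R(0)\|_\theta\le C .
\]
By \eqref{eq:u} and Lemma \ref{lem:approx} (i), we can apply Lemma \ref{lem:gronwall} on $[0,T_{mid}]$ with $\beta=C(E^2+\eps)$ and $h=C\eps\delta^{n-4}$. The integral of $\beta$ is bounded, by \eqref{eq:integrals} and $T_{mid}\le C/\eps$. The second part of \eqref{eq:integrals} then gives
\[
\|R(t)\|_\theta\le C\big(E(t)+\eps\,\delta(t)^{n-6}\big) .
\]
At $t=T_{mid}$ we have $\delta=\eps^{1/4}(1+\rho_{mid}^2)^{1/4}$, so the second term is $O(\eps^{(n-2)/4})$. The first term is exponentially small, and so is $\Psi-\Psi^0$ by Lemma \ref{lem:approx} (ii). \qed


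\section{Summary}
\label{sec:summary}

On the time intervals considered in \cite{HJK}, small solutions of the dynamic SH equation are perturbations of an explicit linear solution. This gives the delayed loss of stability with its optimal rate, and the amplitude of the rolls selected by a source term. The modulation approximation is valid at every order because it forgets its initial data, which reduces the error estimate to the bounds \eqref{eq:b} for scalar ODEs. Like \cite{HJK}, we have not treated the later regime in which the cubic term saturates the growth. There $\int\|u\|^2\,dt$ is no longer bounded, and the nonlinear GL dynamics should be expected to matter.


\appendix

\section{Comparison with the formulae in \cite{HJK}}
\label{app}

We record the three corrections mentioned in Section \ref{sec:intro}, followed by one convention. The proofs above do not depend on this appendix.

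\subsubsection*{The coefficient of $r^{-1}\partial_{\bar t}r$}

The operator $\tilde{\mathcal L}_m^{(2)}$ is defined in \cite[Sec.~4]{HJK} by $\mathcal L_m^{(2)}(r^pA)=r^p\tilde{\mathcal L}_m^{(2)}A$. This produces the term $-p\,r^{-1}\partial_{\bar t}r$, but the displayed equations have $1$ in place of $p$. We follow the definition. With the displayed coefficient, the equation for $b_2$ would gain the term $-\eps b_2/(2|v|)$ in the entry chart $v\le-(\eps/\zeta)^{1/2}$, where $\zeta>0$ is fixed. This multiplies the integrand in \eqref{eq:w1} by $(\zeta^{1/2}|\sigma|)^{-1/2}<1$ for $\sigma<-\zeta^{-1/2}$. For $\nu_1\ne0$ the result is an error of order $\eps^{1/2}$, so Theorem \ref{thm:error} (i) would fail for $n\ge5$.

\subsubsection*{High modes of the source}

The ansatz in \cite{HJK} contains only terms with $p>||m|-1|$. If $\nu_m=0$ for $|m|\ge5$, induction in \eqref{eq:Emp} shows that all other $B_{m,p}$ vanish, so the two ranges give the same $\Psi$. Otherwise the smaller range omits the response $B_{m,4}=\eps\nu_m/(1-m^2)^2$. Since \cite{HJK} assumes $\nu_m=0$ for $|m|\ge n$, this first occurs for $n=6$, where it changes $\Psi$ by $O(\eps)$ and is harmless. For $n\ge7$ the omitted term is larger than $\eps^{(n-2)/4}$ and must be included.

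\subsubsection*{The exponent of the remainder}

The remainder in \cite[Thm.~3.22 (i)]{HJK} is written with the exponent $\max\{3/4,(n-2)/4\}$, whereas the proof there yields the minimum. Theorem \ref{thm:dynamics} (i) gives the exponent $1$. No larger exponent is possible with a uniformly bounded remainder: for $\mu\equiv\nu_0\ne0$, Theorem \ref{thm:error} with $n=7$ gives $u(T_{mid})=\eps\nu_0+O(\eps^{5/4})$.

\subsubsection*{The desingularized variables}

We read $\partial_t=r^2\partial_{\bar t}$ and $\partial_x=r\partial_{\bar x}$ as identities between differential operators, which is how they are used in the derivation in \cite{HJK}. One could instead solve the equations with $\bar x$ as an independent variable, and set $\bar x=rx$ afterwards. This replaces $\partial_x$ by $r(t)\partial_{\bar x}$ in \eqref{eq:Emp} and leaves $\Psi^0$ unchanged. Steps II-III in the proof of Lemma \ref{lem:approx} then apply as before, because the coefficients of the polynomials remain bounded and the heat kernel still has $L^1$ norm one. The spare derivative in \eqref{eq:count} pays for the substitution $\bar x=rx$.

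\end{document}
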